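\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{kor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\newcommand{\Rb}{\overline{R}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Wc}{\mathcal{W}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Ts}{\mathsf{T}}
\newcommand{\Gs}{\mathsf{G}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Quasi modules via commuting reflections]{Quasi modules for the quantum affine vertex algebra via commuting reflections}
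\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a simpler proof of Ko\v{z}i\'c's theorem that the vacuum module of the double reflection algebra at the level $c$ is a quasi module for the Etingof--Kazhdan quantum vertex algebra $\mathcal{V}_{2c}(\mathfrak{gl}_N)$. We express the quasi module map through a product of commuting difference operators which are permuted by the symmetric group. The symmetry of this product gives the relations of the dual Yangian, and cutting it in two gives quasi weak associativity. Neither fused reflection relations nor crossing symmetry are needed.
\end{abstract}

\maketitle

\section*{Introduction}

The \emph{reflection equation}
\[
R_{12}(u-v)B_1(u)R_{12}(u+v)B_2(v)=B_2(v)R_{12}(u+v)B_1(u)R_{12}(u-v)
\]
and the algebras which it defines go back to I.~Cherednik \cite{C1} and E.~K.~Sklyanin \cite{S}. For the Yang $R$-matrix, A.~Molev and E.~Ragoucy \cite{MR} studied these algebras as subalgebras of the Yangian. S.~Ko\v{z}i\'c \cite{K} combined two of them into a subalgebra of the completed double Yangian at the level $c$. His main theorem \cite[Theorem 2.7]{K} states that its vacuum module $\Wc_c(\gl_N)$ is a \emph{quasi module}, in the sense of H.-S.~Li \cite{Li}, for the quantum vertex algebra $\Vc_{2c}(\gl_N)$ of P.~Etingof and D.~Kazhdan \cite{EK}.

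The proof in \cite{K} starts from three reflection relations and extends each of them to $n+m$ tensor factors \cite[Propositions 1.2 and 2.6]{K}. The axioms are then checked by three separate $R$-matrix calculations, one of which needs crossing symmetry and partially transposed products. The analogue for twisted Yangians is proved along the same lines in \cite{KS}. A version for Lie superalgebras appears in \cite{BK}.

In this paper, we derive the theorem from one commutation relation in two tensor factors, Lemma \ref{key}. It produces commuting operators $\gamma_1,\gamma_2,\ldots$ which are permuted by an action of the symmetric group. Up to a shift of variables, the series which defines the quasi module map is $\gamma_1\cdots\gamma_n$. The two identities on which the theorem depends then become evident:
\[
\gamma_1\cdots\gamma_n\ \text{ is symmetric},\qquad
\gamma_1\cdots\gamma_{n+m}=(\gamma_1\cdots\gamma_n)(\gamma_{n+1}\cdots\gamma_{n+m}).
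\]
The first says that the map respects the defining relations, and the second is quasi weak associativity. What remains is to keep track of formal series. This includes a divisibility by powers of $h$ (Lemma \ref{div}), which is required for the map to exist and is left implicit in \cite{K}.

The devices which we combine are known. Turning the Yang--Baxter and reflection equations into Coxeter relations is Cherednik's method \cite{C1,C2}, and the $\gamma_i$ are modelled on the transport operators of his boundary quantum Knizhnik--Zamolodchikov equations; see also \cite{RSV}. Lemma \ref{key} is a form of Sklyanin's dressing argument \cite{S}. The idea of absorbing the level into a shift operator comes from the work of N.~Yu.~Reshetikhin and M.~A.~Semenov-Tian-Shansky \cite{RS}. The identities of Corollary \ref{two} are those which \cite{K} obtains by direct calculation, and the passage from a common fraction to weak associativity is standard; cf.\ \cite{K,Li}. Our contribution is the factorization in Proposition \ref{factor} and the proof built on it. No result of \cite{K} is used.

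\section{Reflection algebras}

In this section, we fix the notation and define the module and the series which occur in the theorem. Throughout the paper, $N\geqslant2$, $c\in\CC$, and
\[
I=\{1,\ldots,n\},\qquad J=\{n+1,\ldots,n+m\}.
\]
For a set of indices $S$, let $E_S$ be the tensor product of copies of $\End\CC^N$ labelled by $S$. Subscripts of matrices refer to these copies. A \emph{coefficient} of a matrix series means a coefficient of one of its entries.

\subsection{Double Yangian}
Let $P$ be the flip on $\CC^N\ot\CC^N$, and define $g(u)\in1+u^{-1}\CC[[u^{-1}]]$ by $g(u+N)=(1-u^{-2})g(u)$. Put
\[
R(u)=1-hPu^{-1},\qquad \Rb(u)=g(u/h)R(u).
\]
The matrix $\Rb(u)$ equals $1$ modulo $h$ and is a polynomial in $u^{-1}$ modulo every power of $h$. It satisfies the Yang--Baxter equation and unitarity \cite[Section 2.2]{JKMY}:
\begin{equation}\label{ybe}
\Rb_{12}(u)\Rb_{13}(u+v)\Rb_{23}(v)=\Rb_{23}(v)\Rb_{13}(u+v)\Rb_{12}(u),\qquad \Rb(u)\Rb(-u)=1.
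\end{equation}
The \emph{double Yangian at the level $c$} is generated over $\CC[[h]]$ by elements $t_{ij}^{(\pm r)}$, $r\geqslant1$. In terms of the matrices
\[
T(u)=1+h\sum_{i,j,r}e_{ij}\ot t_{ij}^{(r)}u^{-r},\qquad
T^+(u)=1-h\sum_{i,j,r}e_{ij}\ot t_{ij}^{(-r)}u^{r-1},
\]
its relations are
\begin{align}
R(u-v)T_1(u)T_2(v)&=T_2(v)T_1(u)R(u-v),\label{rtt1}\\
R(u-v)T^+_1(u)T^+_2(v)&=T^+_2(v)T^+_1(u)R(u-v),\label{rtt2}\\
\Rb(u-v+hc/2)T_1(u)T^+_2(v)&=T^+_2(v)T_1(u)\Rb(u-v-hc/2).\label{rtt3}
\end{align}
Its \emph{vacuum module} $\Vc_c=\Vc_c(\gl_N)$ is the $h$-adically completed module induced from a vector $\vac$ with $T(u)\vac=\vac$. We use the Poincar\'e--Birkhoff--Witt theorem \cite[Theorem 2.2 and Section 4.2]{JKMY} in the following form. The module $\Vc_c$ is topologically free, and $a\mapsto a\vac$ identifies it with the $h$-adic completion of the \emph{dual Yangian}. The latter is the algebra with generators $t_{ij}^{(-r)}$ and relations \eqref{rtt2}, from which the common factor $h^2$ is cancelled.

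Write $T^+_S(x)$ for the product of the $T^+_i(x_i)$ over $i\in S$ in increasing order, and define $T_S(x)$ likewise. Let $\Vc^\circ_c$ be the $\CC[[h]]$-span of the coefficients of all $T^+_I(x)\vac$, $n\geqslant 0$. It contains $h^n$ times every monomial of length $n$, so that
\begin{equation}\label{dense}
\{w\in\Vc_c: h^rw\in\Vc_c^\circ\text{ for some }r\}\quad\text{is dense in }\Vc_c.
\end{equation}
Set
\[
\Rb_{IJ}(a)=\prod_{i\in I}^{\longrightarrow}\,\prod_{j\in J}^{\longleftarrow}\Rb_{ij}(x_i-x_j+a).
\]
Moving the factors of $T_I(x)$ to the vacuum by \eqref{rtt3}, we get
\begin{equation}\label{action}
T_I(x)T_J^+(x)\vac=\Rb_{IJ}(hc/2)^{-1}\,T_J^+(x)\vac\,\Rb_{IJ}(-hc/2),
\end{equation}
with the expansion in nonnegative powers of $x_j$, $j\in J$. The case $n=1$, together with \eqref{dense}, shows that
\begin{equation}\label{restr}
T(x)w\ \text{ is a polynomial in $x^{-1}$ modulo $h^k$, for all $w\in\Vc_c$ and $k\geqslant1$.}
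\end{equation}

\subsection{Vacuum module for the reflection algebra}
Fix a diagonal matrix $G$ with diagonal entries $\pm1$. Following \cite{MR,K}, consider
\[
B^+(x)=T^+(x)\,G\,T^+(-x)^{-1},\qquad B(x)=T(x+hc)\,G\,T(-x)^{-1}.
\]
It will be convenient to replace $B(x)$ by
\[
B^-(x)=B(x+hc/2)^{-1}=T(-x-hc/2)\,G\,T(x+3hc/2)^{-1}.
\]
Note that $B^\pm(x)\equiv G$ modulo $h$, and that $B^-(x)\vac=G\vac$.

Call a submodule $M\subset\Vc_c$ \emph{saturated} if $hw\in M$ implies $w\in M$. Let $\Wc_c'$ be the smallest saturated submodule which contains $\vac$ and is stable under the coefficients of $B^+(x)$. The \emph{vacuum module} $\Wc_c=\Wc_c(\gl_N)$ of \cite{K} is the $h$-adic completion of $\Wc'_c$. By saturation, it is the closure of $\Wc'_c$ in $\Vc_c$. This closure is again saturated: if $hw-h^{k+1}v\in\Wc_c'$, then $w-h^kv\in\Wc_c'$. Hence $\Wc_c$ is topologically free, and it is the smallest closed saturated $B^+$-stable submodule containing $\vac$.

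The quasi module map is built from the series
\begin{align*}
\underline{B}^+_n(x)&=\prod_{i\in I}^{\longrightarrow}B^+_i(x_i)\Rb_{i\,i+1}(x_i+x_{i+1})\cdots\Rb_{in}(x_i+x_n),\\
\underline{B}_n(x)&=\prod_{i\in I}^{\longrightarrow}B_i(x_i)\Rb_{i\,i+1}(x_i+x_{i+1}+hc)\cdots\Rb_{in}(x_i+x_n+hc).
\end{align*}
Put $\Lc_I(x)=\underline{B}^+_n(x)\underline{B}_n(x+hc/2)^{-1}$, where all $x_i$ are shifted by $hc/2$. Define $\Lc_S$ for any finite set $S$ by the order-preserving relabelling. Equivalently, $\Lc_\emptyset=1$ and, for $i=\min S$,
\begin{equation}\label{rec}
\Lc_S=B^+_i(x_i)\,K(0)\,\Lc_{S\setminus\{i\}}\,K(2hc)^{-1}B^-_i(x_i),\qquad
K(a)=\prod_{j\in S\setminus\{i\}}^{\longrightarrow}\Rb_{ij}(x_i+x_j+a).
\end{equation}

\section{Commuting reflections}\label{sec2}

In this section, we factorize $\Lc_I$. We fix $k\geqslant1$ and work modulo $h^k$, with operators on $U=\Vc_c/h^k\Vc_c$. There are $d$ tensor factors and $d$ variables $x=(x_1,\ldots,x_d)$.

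\subsection{Admissible words}
The entries of $T^+(x)^{\pm1}$ and $B^+(x)$ contain no negative powers of $x$, and we call them \emph{creation series}. By \eqref{restr} and the geometric series for $T(x)^{-1}$, the entries of $T(x)^{\pm1}$ and $B^-(x)$ map $U$ to $U[x^{-1}]$, and we call them \emph{annihilation series}. We keep these names after a change of sign of $x$ or a shift by a multiple of $h$.

A product of such series in the variables $x_i$ is \emph{admissible} if no annihilation series stands to the left of a creation series in the same variable. Every coefficient of an admissible product is a finite sum on each vector. To see this, choose one term from each factor, going from right to left. An annihilation series has only finitely many terms which do not kill the current vector. When a creation series in $x_i$ is reached, all negative powers of $x_i$ have been chosen, so its exponent is bounded. Thus admissible products are defined and may be bracketed arbitrarily.

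We regard admissible products of matrices, possibly with rational matrices such as $\Rb_{ij}(x_i\pm x_j)$ between the factors, as elements of
\[
\Mc=\CC(x)\ot_{\CC[x]}\big(E_{\{1,\ldots,d\}}\ot\End U\big)[[x_1^{\pm1},\ldots,x_d^{\pm1}]].
\]
Equality in $\Mc$ means equality after multiplication by a nonzero polynomial. In particular, \eqref{rtt1}--\eqref{rtt3} hold in $\Mc$, and no expansions have to be chosen. To return to actual series, we will use the following fact. For a complex vector space $X$ write $X((x_S))=X[[x_i:i\in S]][x_i^{-1}:i\in S]$. Then
\begin{equation}\label{cancel}
X((x_I))((x_J))\quad\text{has no $\CC[x]$-torsion},
\end{equation}
because it is contained in a space of iterated Laurent series, which is a vector space over $\CC(x)$.

The space $\Mc$ has the automorphisms
\[
\rho_i\colon x_i\mapsto-x_i,\qquad \theta_i\colon x_i\mapsto x_i+hc,\qquad s_\pi\quad(\pi\in\mathfrak S_d).
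\]
Here $\theta_i$ is given by a finite Taylor sum, and $s_\pi$ replaces each label $i$ by $\pi(i)$, both in the variables and in the tensor factors. We write $s_i$ for $s_{(i,i+1)}$. We allow these automorphisms as letters in products, with the rule $\phi X=\phi(X)\phi$. Moving them to the right brings any word to the form $X\phi$, and the word is \emph{admissible} if $X$ is. Identities between words can be multiplied and substituted in the usual way, as long as all the words involved are admissible.

\subsection{The basic relation}
Write $\Rb_{ij}=\Rb_{ij}(x_i-x_j)$, so that $\Rb_{ji}=\Rb_{ij}^{-1}$, and set
\[
\sigma_i=s_i\Rb_{i\,i+1}=\Rb_{i\,i+1}^{-1}s_i.
\]
By \eqref{ybe}, the $\sigma_i$ satisfy the Coxeter relations of $\mathfrak S_d$, so they define a homomorphism $\pi\mapsto\sigma_\pi$. Next, put
\[
\Ts_i^+=T_i^+(x_i),\qquad \Ts_i^-=T_i(x_i-hc/2)\,\theta_i^{-1}.
\]
The level now disappears from the defining relations, and they all take the form
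\begin{equation}\label{uniform}
\Rb_{12}\,\Ts_1^\varepsilon\,\Ts_2^\delta=\Ts_2^\delta\,\Ts_1^\varepsilon\,\Rb_{12},\qquad\varepsilon,\delta\in\{+,-\}.
\end{equation}
Indeed, the cases $(-,-)$, $(+,+)$ and $(-,+)$ are \eqref{rtt1}, \eqref{rtt2} and \eqref{rtt3}. The case $(+,-)$ follows from $(-,+)$ by exchanging the labels. Finally, set
\[
\Gs=G_1\rho_1,\qquad \beta^\pm=\Ts_1^\pm\,\Gs\,(\Ts_1^\pm)^{-1}.
\]
Since $\theta_1^{-1}\rho_1\theta_1=\rho_1\theta_1^2$, we have
\begin{equation}\label{beta}
\beta^+=B_1^+(x_1)\,\rho_1,\qquad \beta^-=\rho_1\,B_1^-(x_1)\,\theta_1^2.
\end{equation}

\begin{lem}\label{key}
For any signs $\varepsilon$ and $\delta$, the words $\beta^\varepsilon$ and $\sigma_1\beta^\delta\sigma_1$ commute.
\end{lem}

\begin{proof}
Let $X=\Ts_1^\varepsilon\Ts_2^\delta$ and $X'=\Ts_1^\delta\Ts_2^\varepsilon$. By \eqref{uniform}, $\sigma_1X'=X\sigma_1$. As $\Gs$ commutes with $\Ts_2^\pm$,
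\[
\beta^\varepsilon=X\,\Gs\,X^{-1},\qquad
\sigma_1\beta^\delta\sigma_1=\sigma_1X'\,\Gs\,X'^{-1}\sigma_1=X\,(\sigma_1\Gs\sigma_1)\,X^{-1}.
\]
In these words and their products each variable carries series of one kind only, so they are admissible. It remains to show that $\Gs$ commutes with $\sigma_1\Gs\sigma_1$, that is,
\[
G_1\Rb(x_1+x_2)G_2\,\Rb(x_2-x_1)=\Rb(x_2-x_1)\,G_2\Rb(x_1+x_2)G_1.
\]
This holds because $G_1R(v)G_2=G_1G_2-hPv^{-1}=G_2R(v)G_1$ commutes with $P$.
\end{proof}

\subsection{Factorization}
The words $\beta^\pm$ commute with $\sigma_2,\ldots,\sigma_{d-1}$. Hence we can define
\[
\beta_i^\pm=\sigma_\pi\beta^\pm\sigma_\pi^{-1}\quad\text{for any $\pi$ with }\pi(1)=i,\qquad\gamma_i=\beta_i^+\beta_i^-.
\]
Apart from rational matrices, $\beta_i^\pm$ involves only the variable $x_i$. Therefore, a product of the $\beta_i^\pm$ is admissible whenever no $\beta_i^-$ precedes $\beta_i^+$ with the same $i$. This will be the case for all products below. Conjugating Lemma \ref{key} by $\sigma_\pi$ shows that $\beta_i^\varepsilon$ and $\beta_j^\delta$ commute for $i\neq j$. Consequently,
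\begin{equation}\label{wreath}
\gamma_i\gamma_j=\gamma_j\gamma_i\quad(i\neq j),\qquad\sigma_\pi\gamma_i\sigma_\pi^{-1}=\gamma_{\pi(i)}.
\end{equation}
Write $\theta_S=\prod_{i\in S}\theta_i$.

\begin{pro}\label{factor}
We have
\begin{align}
\gamma_1\cdots\gamma_n&=\Lc_I\,\theta_I^2,\label{f1}\\
\gamma_{n+1}\cdots\gamma_{n+m}&=\Rb_{IJ}(0)^{-1}\,\Lc_J\,\Rb_{IJ}(-2hc)\,\theta_J^2.\label{f2}
\end{align}
\end{pro}

\begin{proof}
Suppose that \eqref{f1} is known for $m$ factors; for $m=0$ it is trivial. Let $\pi=\pi_n\cdots\pi_1$, where $\pi_i$ is the cycle $(i,i+1,\ldots,i+m)$. Then $\pi(j)=n+j$ for $j\leqslant m$. Moving the $s_j$ to the right gives
\[
\sigma_{\pi_i}=\sigma_i\cdots\sigma_{i+m-1}=(\Rb_{i\,i+m}\cdots\Rb_{i\,i+1})^{-1}s_{\pi_i},
\qquad\text{hence}\qquad\sigma_\pi=\Rb_{IJ}(0)^{-1}s_\pi.
\]
Conjugating \eqref{f1} for $m$ factors by $\sigma_\pi$, we obtain \eqref{f2}.

Now take $n=1$. By unitarity, $\rho_1\Rb_{IJ}(-a)^{-1}\rho_1$ is the matrix $K(a)$ from \eqref{rec} for $S=I\cup J$. As $\beta_1^-$ commutes with $\gamma_2,\ldots,\gamma_{m+1}$, formulas \eqref{beta} and \eqref{f2} give
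\[
\gamma_1\cdots\gamma_{m+1}=\beta^+\gamma_2\cdots\gamma_{m+1}\beta^-
=B_1^+(x_1)\,K(0)\,\Lc_J\,K(2hc)^{-1}B_1^-(x_1)\,\theta_{I\cup J}^2.
\]
By \eqref{rec}, this is \eqref{f1} for $m+1$ factors, which completes the induction.
\end{proof}

Let $\Theta$ be the linear operator on $E_I\ot E_J$ given by
\[
\Theta(A\ot A')=(A\ot1)\,\Rb_{IJ}(2hc)^{-1}(1\ot A')\,\Rb_{IJ}(0).
\]
It is the identity modulo $h$, so it is inverted by a finite geometric series. The entries of $\Theta^{\pm1}$ are polynomials in $h$ and in $(x_i-x_j)^{-1}$ with $i\in I$, $j\in J$.

\begin{kor}\label{two}
Let $1\leqslant i<n$. Put $\check R=(x_i-x_{i+1})P_{i\,i+1}-h$, and let $x'$ be $x$ with $x_i$ and $x_{i+1}$ exchanged. Then, in $\Mc$,
\begin{align}
\check R\,\Lc_I(x)&=\Lc_I(x')\,\check R,\label{sym}\\
\Lc_{I\cup J}&=\Theta(\Lc_I\,\Lc_J).\label{cut}
\end{align}
\end{kor}

\begin{proof}
By \eqref{wreath}, $\sigma_i$ commutes with $\gamma_1\cdots\gamma_n$. It also commutes with $\theta_I$, and hence with $\Lc_I$. Up to a scalar factor, this is \eqref{sym}. The product of \eqref{f1} and \eqref{f2} is \eqref{cut}.
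\end{proof}

\section{Quasi modules for the quantum affine vertex algebra}

In this section, we state the theorem and deduce it from Corollary \ref{two}.

\subsection{Quasi modules}
For a topologically free $\CC[[h]]$-module $W$, let $W((z))_h$ consist of the series which have finitely many negative powers of $z$ modulo every power of $h$. We write $z+u=(z+u_1,z+u_2,\ldots)$, and we always expand in nonnegative powers of the $u_i$. By \cite[Theorem 2.3]{EK}, see also \cite[Theorem 4.1]{JKMY}, $\Vc_{2c}$ is a quantum vertex algebra with the vacuum vector $\vac$ and the vertex operator map $Y(\cdot,z)\colon\Vc_{2c}\to\Hom(\Vc_{2c},\Vc_{2c}((z))_h)$ given by
\begin{equation}\label{ek}
Y(T_I^+(u)\vac,z)=T_I^+(z+u)\,T_I(z+u+hc)^{-1}.
\end{equation}

\begin{defn}[{\cite{Li}}]
A \emph{quasi $\Vc_{2c}$-module} is a topologically free $\CC[[h]]$-module $W$ with a $\CC[[h]]$-linear map $Y_W(\cdot,z)\colon\Vc_{2c}\to\Hom(W,W((z))_h)$ such that $Y_W(\vac,z)=1$ and the following \emph{quasi weak associativity} holds. For all $a,b\in\Vc_{2c}$, $w\in W$ and $k\geqslant1$ there is a nonzero polynomial $p\in\CC[z_1,z_2]$ such that, modulo $h^k$,
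\begin{equation}\label{assoc}
p(z_0+z_2,z_2)\,Y_W(a,z_0+z_2)Y_W(b,z_2)w\equiv p(z_0+z_2,z_2)\,Y_W(Y(a,z_0)b,z_2)w.
\end{equation}
Here $Y_W(a,z_0+z_2)$ is expanded in nonnegative powers of $z_2$.
\end{defn}

\subsection{Vacuum module $\Wc_c$ as a quasi $\Vc_{2c}$-module}
We first check that the series $\Lc_S$ act on $\Wc_c$.

\begin{lem}\label{stable}
The module $\Wc_c$ is stable under the coefficients of $B^-(x)$, and hence under those of $B(x)=B^-(-x-3hc/2)$.
\end{lem}

\begin{proof}
Let $M$ be the set of $w\in\Wc_c$ such that all coefficients of $B^-(x)w$ lie in $\Wc_c$. It is a closed saturated submodule containing $\vac$, so it suffices to show that it is $B^+$-stable. Written out, Lemma \ref{key} for $(\varepsilon,\delta)=(-,+)$ says that
\begin{multline*}
B_1^-(x_1)\Rb(x_2-x_1-2hc)B_2^+(x_2)\Rb(x_1+x_2+2hc)\\
=\Rb(x_1+x_2)B_2^+(x_2)\Rb(x_2-x_1)B_1^-(x_1).
\end{multline*}
The left side is the image of $B_1^-(x_1)B_2^+(x_2)$ under a rational operator on $E_{\{1,2\}}$ which, like $\Theta$, is the identity modulo $h$. Invert this operator and apply the result to $w\in M$. We find that a nonzero polynomial multiple of $B_1^-(x_1)B_2^+(x_2)w$ has coefficients in $\Wc_c+h^k\Vc_c$. The polynomial can be cancelled by \eqref{cancel} with $X=\Vc_c/(\Wc_c+h^k\Vc_c)$. Since $k$ is arbitrary and $\Wc_c$ is closed, the coefficients of $B^+(x_2)w$ lie in $M$.
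\end{proof}

From now on, $W=\Wc_c$ and $W_k=W/h^kW$. By saturation, $W_k$ embeds in $\Vc_c/h^k\Vc_c$, so Corollary \ref{two} applies to it. All annihilation series in $\Lc_S$ stand to the right of all creation series. Hence, for $w\in W_k$,
\begin{equation}\label{poles}
q(x)\,\Lc_S(x)w\in E_S\ot W_k[[x]]\quad\text{for some power $q$ of }\prod_{i,j\in S,\ i\leqslant j}(x_i+x_j).
\end{equation}
It follows that $\Lc_S(z+u)\in E_S\ot\Fc[[u]]$, where $\Fc=\Hom(W,W((z))_h)$. The $\CC[[h]]$-module $\Fc$ is torsion-free, separated and complete.

\begin{lem}\label{div}
There are series $\ell_A\in E_A\ot\Fc[[u_i:i\in A]]$, compatible with order-preserving relabellings of the finite sets $A$, such that
\[
\Lc_S(z+u)=\sum_{A\subseteq S}(-h)^{|A|}\ell_A\qquad\text{for all }S.
\]
\end{lem}

\begin{proof}
Put $x=z+u$. By \eqref{rec}, $\Lc_S$ is obtained from $1$ by applying, in lexicographic order from the last index to the first, the operators
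\begin{align*}
X&\mapsto B_i^+(x_i)\,X\,B_i^-(x_i)=G_iXG_i+h\Lambda_i(X),\\
X&\mapsto\Rb_{ij}(x_i+x_j)\,X\,\Rb_{ij}(x_i+x_j+2hc)^{-1}=X+h[r_{ij},X]+h^2\Phi_{ij}(X),
\end{align*}
where $i<j$ lie in $S$. Here $r_{ij}$ is the coefficient of $h$ in $\Rb_{ij}(x_i+x_j)$, and the equalities define $\Lambda_i$ and $\Phi_{ij}$. Expand the composition. In a given term, call an index \emph{active} once one of the operators $\Lambda_i$, $[r_{ij},\cdot\,]$, $\Phi_{ij}$ carrying that index has been applied. If $i$ is not active, then $X$ is the identity in the $i$-th tensor factor, and $G_iXG_i=X$. If neither $i$ nor $j$ is active, then $[r_{ij},X]=0$. So in a nonzero term every activated index costs at least one factor $h$. A term whose final set of active indices is $A$ is therefore divisible by $h^{|A|}$. It involves only the indices in $A$, and it is the same for every $S\supseteq A$. Define $(-h)^{|A|}\ell_A$ to be the sum of these terms.
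\end{proof}

We can now prove \cite[Theorem 2.7]{K}.

\begin{thm}\label{main}
Let $c\in\CC$. The module $W=\Wc_c(\gl_N)$ has exactly one structure of quasi $\Vc_{2c}(\gl_N)$-module such that, for all $n\geqslant0$,
\begin{equation}\label{Y}
Y_W(T_I^+(u)\vac,z)=\Lc_I(z+u)=\underline{B}^+_n(z+u)\,\underline{B}_n(z+u+hc/2)^{-1}.
\end{equation}
The polynomial in \eqref{assoc} can be taken to be a power of $z_1z_2(z_1^2-z_2^2)$.
\end{thm}

\begin{proof}
Uniqueness follows from \eqref{dense}, since $\Fc$ is torsion-free and separated.

\emph{Existence of the map.} In the free algebra on the $t_{ij}^{(-r)}$ write $T^+(u)=1-h\,t(u)$, so that $T_I^+(u)=\sum_{A\subseteq I}(-h)^{|A|}t_A(u)$. The coefficients of $t_I(u)=t_1(u_1)\cdots t_n(u_n)$ are the monomials of length $n$, each occurring once. Hence $t_I(u)\mapsto\ell_I$ defines a $\CC[[h]]$-linear map from the free algebra to $\Fc$. By Lemma \ref{div}, it sends $T_I^+(u)$ to $\Lc_I(z+u)$.

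By \eqref{poles} and \eqref{cancel}, identity \eqref{sym} holds on $W_k$ as an identity of power series once it is multiplied by $q$. We may therefore substitute $x=z+u$ and divide by $q(z+u)$. As $k$ is arbitrary, our map kills the coefficients of
\[
\check R\,T_I^+(u)-T_I^+(u')\,\check R,\qquad\text{where }\check R=(u_i-u_{i+1})P_{i\,i+1}-h.
\]
This expression is the relation \eqref{rtt2} in the positions $i,i+1$, multiplied on both sides by the remaining matrices $T_j^+(u_j)$. So every element of the defining ideal of the dual Yangian, multiplied by a suitable power of $h$, lies in the span of such coefficients. Since $\Fc$ is torsion-free and complete, the map descends to the dual Yangian and extends to $\Vc_{2c}$. It satisfies \eqref{Y} and $Y_W(\vac,z)=1$.

\emph{Quasi weak associativity.} Fix $k$ and $w\in W_k$. We show that both sides of \eqref{assoc} come from the fraction
\[
F(x)=\Theta^{-1}\big(\Lc_{I\cup J}(x)\big)w=f(x)/q(x).
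\]
By \eqref{poles}, we can take $f\in E_{I\cup J}\ot W_k[[x]]$, with $q$ a product of linear forms $x_i+x_j$, $i\leqslant j$, and $x_i-x_j$, $i\in I$, $j\in J$. Substitute
\begin{equation}\label{subst}
x_i=z_1+u_i\quad(i\in I),\qquad x_j=z_2+u_j\quad(j\in J).
\end{equation}
Choose an entry of $F$ and a monomial in $u$. The corresponding coefficient has the form
\[
\varphi(z_1,z_2)/p(z_1,z_2),\qquad\varphi\in W_k[[z_1,z_2]],\quad p=\big(z_1z_2(z_1^2-z_2^2)\big)^r.
\]
The same choice singles out a coefficient $a$ of $T_I^+(u)\vac$ and a coefficient $b$ of $T_J^+(u)\vac$.

Enlarging $q$ if necessary, we may assume that the entries of $q\,\Lc_I\Lc_Jw$ lie in $W_k((x_I))((x_J))$. Then \eqref{cut} and \eqref{cancel} give $q\,\Lc_I\Lc_Jw=f$. Make the substitution \eqref{subst} and divide by $q$ in $E_{I\cup J}\ot W_k((z_1))((z_2))[[u]]$. By \eqref{Y}, we obtain
\begin{equation}\label{left}
p(z_1,z_2)\,Y_W(a,z_1)Y_W(b,z_2)w=\varphi(z_1,z_2).
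\end{equation}

On the other hand, \eqref{action} at the level $2c$ gives
\[
T_I(x+hc)^{-1}\,\Rb_{IJ}(2hc)^{-1}\,T_J^+(x)\vac\,\Rb_{IJ}(0)=T_J^+(x)\vac.
\]
Multiply this from the left by $T_I^+(x)$ and use \eqref{ek}. We get
\[
Y(T_I^+(u)\vac,z_0)\,T_J^+(u)\vac=\Theta^{-1}\big(T^+_{I\cup J}(x)\vac\big)\qquad\text{at }x_i=z_0+u_i,\ \ x_j=u_j,
\]
where $i\in I$ and $j\in J$. The map $Y_W(\cdot,z_2)$ replaces $T^+_{I\cup J}(x)\vac$ by $\Lc_{I\cup J}(z_2+x)$, and $\Theta$ depends only on the differences $x_i-x_j$. Applied to $w$, the result is therefore $F$ at the point \eqref{subst} with $z_1=z_2+z_0$, expanded in $E_{I\cup J}\ot W_k((z_2))((z_0))[[u]]$. Thus
\begin{equation}\label{right}
p(z_0+z_2,z_2)\,Y_W(Y(a,z_0)b,z_2)w=\varphi(z_0+z_2,z_2).
\end{equation}
Setting $z_1=z_0+z_2$ in \eqref{left} and comparing with \eqref{right}, we obtain \eqref{assoc} for these $a$ and $b$.

By linearity, \eqref{assoc} holds for all $a,b\in\Vc^\circ_{2c}$ and all $k$. If $h^sa$ and $h^sb$ lie in $\Vc^\circ_{2c}$, we apply this with $k+2s$ in place of $k$ and divide by $h^{2s}$. By \eqref{dense}, every element of $\Vc_{2c}$ is congruent modulo $h^k$ to an element of this kind. The theorem follows.
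\end{proof}

\end{document}
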